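\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Nonlinear boundary damping]{Global regularity and blow-up for wave
equations with nonlinear monotone boundary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a smooth monotone boundary feedback preserves the smoothness of
large solutions of the wave equation. In planar domains it does, for a single
equation and for systems, under a mild structure condition on the feedback. For
systems of three equations smoothness can be lost in finite time in every
dimension $n\geq 3$, and for a single equation in every dimension $n\geq 6$,
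even if the feedback is strongly monotone and linear outside a compact set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge 2$, be a bounded domain with $C^\infty$ boundary
$\Gamma$ and outer normal $\nu$. This paper deals with the problem
\begin{align}
&u_{tt}-\Delta u=0 &&\text{in }(0,\infty)\times\Omega,\label{eq}\\
&\partial_\nu u+g(u_t)=0 &&\text{on }(0,\infty)\times\Gamma,\label{bc}\\
&u(0,\cdot)=u_0,\qquad u_t(0,\cdot)=u_1 &&\text{in }\Omega,\label{ic}
\end{align}
where $u$ takes values in $\R^m$ and $g:\R^m\to\R^m$ is smooth and monotone.

Condition \eqref{bc} is the basic nonlinear feedback of boundary stabilization.
It also appears in models of gas flow along porous walls (see \cite{DLS}). The
decay of the energy and the attractors of such problems have been investigated
extensively (see \cite{CEL}, \cite{Ko}, \cite{LT}, \cite{Zu} and the works cited
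there). Solutions are usually obtained from the theory of maximal monotone
operators \cite{Br}. For Lipschitz $g$ it gives global solutions in
$H^1\times L^2$ and in $H^2\times H^1$, in all dimensions and for data of any
size, but it gives no further derivatives.

The same limitation is well known for the equation with interior damping
\begin{equation}\label{int}
u_{tt}-\Delta u+|u_t|^{p-1}u_t=0.
\end{equation}
Its $H^2$ theory is due to Lions and Strauss \cite{LS}. The problem of higher
regularity for \eqref{int} is discussed in \cite{TUY} and \cite{WY}, where it is
solved for radial solutions in $\R^3$. With boundary damping, global classical
solutions have been constructed for small data, even for quasilinear equations
(see \cite{GL}, \cite{PS}, \cite{Qi}). For quasilinear Maxwell equations with a
nonlinear absorbing boundary, the local theory of \cite{SS} already requires a
small solution or a nearly linear boundary law. As far as we know, it has not
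been decided in any dimension $n\geq2$ whether large smooth solutions of
\eqref{eq}--\eqref{ic} remain smooth.

The obstacle is that \eqref{bc} stays dissipative after one tangential
differentiation, but not after two. Moreover, in contrast with \eqref{int}, the
nonlinear term is of the highest order. For every $g$ the problem in a
half-space is invariant under $u\mapsto\lambda u(t/\lambda,x/\lambda)$, so the
$H^2$ estimate is critical for $n=2$ and supercritical for $n\geq3$.

We prove that for $n=2$ all smooth compatible data generate global smooth
solutions. We then construct strongly monotone feedbacks for which smooth data
develop a singularity, when $n\geq 3$, $m\geq3$ and when $n\ge6$, $m\geq1$. For
systems this determines the exact dimension in which regularity breaks down.

The planar result combines Ladyzhenskaya's inequality \cite{La} on the
two-dimensional lateral boundary with the smallness of the tail of a dissipation
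integral. Such tails are used to control critical terms in, for example,
\cite[Section 5]{Kh} and \cite{WY}. In the counterexamples we choose the
singular solution first and fit the nonlinearity to it, as is done for elliptic,
parabolic and semilinear wave systems in \cite{SY}, \cite{Mo} and \cite{Ta}.
By Minty's correspondence between monotone maps and contractions \cite{Mi}, what
has to be found is a self-similar free wave, smooth across its backward light
cone, whose outgoing boundary trace is a strict contraction of the incoming one.

\section{Local solvability and the main results}

The following assumptions on the feedback will be used. Here $a\in C^1(\R^m)$ is
a positive function.
\begin{align}
&\bullet\ g\in C^\infty(\R^m;\R^m),\quad g(0)=0,\quad
Dg(v)e\cdot e\geq a(v)|e|^2,\quad\forall v,e\in\R^m,\label{g1}\\
&\bullet\ |D^2g(v)|+|Da(v)|\leq c\,a(v)^{3/2},\quad\forall v\in\R^m,\label{g2}\\
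&\bullet\ g(v)=v\ \text{ for all sufficiently large }|v|.\label{g3}
\end{align}
Under \eqref{g1} and \eqref{g3} the map $g$ is Lipschitz and strongly monotone.
One can then take $a$ constant, and \eqref{g2} holds as well.

Given $u_0,u_1\in C^\infty(\overline\Omega)$, put $u_{j+2}=\Delta u_j$. By
Borel's lemma there is $U\in C^\infty(\R\times\overline\Omega)$ with
$\partial_t^jU(0)=u_j$ for all $j$. We call $(u_0,u_1)$ \emph{smooth compatible
data} if $\partial_\nu U+g(U_t)$ vanishes to infinite order at $t=0$ on $\Gamma$.
This condition is necessary for the existence of a smooth solution.

A \emph{strong solution} is one for which $(u,u_t,u_{tt})$ is locally bounded in
time with values in $H^2\times H^1\times L^2$. Strong solutions are unique, by
the energy identity for the difference and the monotonicity of $g$. Under
\eqref{g1} and \eqref{g3}, smooth compatible data generate a global strong
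solution (see \cite{Br}, \cite{Ko}, \cite{LT}; the argument does not depend on
$m$).

We begin with the local theory of smooth solutions for $n=2$. Near $\Gamma$ take
normal coordinates $(\sigma,d)$, where $\sigma$ is arc length on $\Gamma$ and $d$
is the distance to $\Gamma$. Let $X$ be a smooth vector field on
$\overline\Omega$ equal to $\partial_\sigma$ near $\Gamma$. It commutes with
$\partial_\nu$. Write $Z=(\partial_t,X)$, $Z^\mu=\partial_t^{\mu_0}X^{\mu_1}$ and
\[
E_k=\sum_{|\mu|\leq k}\Big(\|Z^\mu u_t\|_{L^2(\Omega)}^2+
\|Z^\mu u\|_{H^1(\Omega)}^2\Big),\qquad
J_k=\sum_{|\mu|\leq k}\|Z^\mu u_t\|_{L^2(\Gamma)}^2 .
\]

\begin{lemma}\label{lin}
Let $n=2$, let $u$ be a smooth solution of \eqref{eq} and let $v=u_t$. Then
\begin{gather}
\sum_{j=0}^{k+1}\|\partial_t^ju\|_{H^{k+1-j}(\Omega)}^2\leq c_kE_k,\label{ell}\\
\frac{d}{dt}E_k\leq c_kE_k+2\sum_{|\mu|\leq k}\int_\Gamma
Z^\mu\partial_\nu u\cdot Z^\mu v\,d\sigma.\label{en}
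\end{gather}
If $N\in C^\infty(\R^m;\R^m)$ and
$R_k=\sum_{|\mu|\leq k}\|Z^\mu N(v)-DN(v)Z^\mu v\|_{L^2(\Gamma)}^2$, then
\begin{equation}\label{rem}
R_2\leq\Phi(E_2),\qquad R_k\leq\Phi(E_{k-1})(1+E_k),\quad k\geq3,
\end{equation}
where $\Phi$ is a nondecreasing function depending on $N$ and $k$.
\end{lemma}

\begin{proof}
Near $\Gamma$, the operator $\partial_d^2$ can be expressed through $\Delta$ and
derivatives containing $\partial_d$ at most once. Together with the interior
elliptic estimate, this gives
\[
\|w\|_{H^{l+2}}\leq c\Big(\|\Delta w\|_{H^l}+\sum_{i\leq l+1}\|X^iw\|_{H^1}\Big),
\qquad l\geq0.
\]
Take $w=\partial_t^ju$ and $l=k-1-j$, so that $\Delta w=\partial_t^{j+2}u$. Then
\eqref{ell} follows by descending induction on $j$.

For $|\mu|\le k$ we have $(\partial_t^2-\Delta)Z^\mu u=[Z^\mu,\Delta]u$, and the
commutator has order at most $k+1$. Multiplying by $Z^\mu v$ and using
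\eqref{ell}, we get \eqref{en}.

Finally, \eqref{ell} and the embedding and trace theorems in the plane give
\[
\|v\|_{L^\infty(\Omega)}\leq cE_2^{1/2},\qquad
\|Z^\kappa v\|_{L^q(\Gamma)}\leq c_qE_{|\kappa|+1}^{1/2},\quad q<\infty.
\]
Each function in $R_k$ is a sum of products of a smooth function of $v$ and
factors $Z^\kappa v$ with $1\le|\kappa|\leq k-1$, of total order at most $k$. If
$k\geq3$, at most one factor has order $k-1$. H\"older's inequality yields
\eqref{rem}.
\end{proof}

\begin{theorem}\label{loc}
Let $n=2$ and assume \eqref{g1}. For smooth compatible data, problem
\eqref{eq}--\eqref{ic} has a unique maximal solution
$u\in C^\infty([0,T_*)\times\overline\Omega)$. If $T_*<\infty$, then $E_2$ is
unbounded on $[0,T_*)$.
\end{theorem}

\begin{proof}
Let $M=\|u_1\|_{L^\infty}+1$. On the ball $|v|\leq M$ we have $a\geq a_0>0$ and
$|Dg|\leq a_1$. Put $L=a_1^2/a_0$ and $N(v)=Lv-g(v)$. Then
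$|DN(v)e|^2\leq(L^2-a_1^2)|e|^2$, so for some $\theta\in(0,1)$
\[
|DN(v)|\leq\theta L,\qquad|v|\leq M.
\]
Starting from $u^{(-1)}=U$, define $u^{(j)}$, $j\geq0$, as the solution of
\eqref{eq}, \eqref{ic} with the linear boundary condition
\[
\partial_\nu u^{(j)}+Lu^{(j)}_t=N(u_t^{(j-1)}).
\]
Each $u^{(j)}$ is smooth and has the same Taylor series at $t=0$ as $U$. Indeed,
after subtracting $U$ and a lifting of the boundary term, we have a homogeneous
dissipative boundary condition, zero data and a smooth source vanishing to
infinite order at $t=0$. By Duhamel's formula all time derivatives of the
solution lie in the domain of the generator. Elliptic regularity for the Neumann
problem then gives smoothness.

Mark the quantities belonging to $u^{(j)}$ by a superscript $j$. The boundary sum
in \eqref{en} for $u^{(j+1)}$ is at most
$L^{-1}\sum\|Z^\mu N(u_t^{(j)})\|^2_{L^2(\Gamma)}-LJ_k^{j+1}$. Hence, as long as
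$|u_t^{(j)}|\leq M$,
\begin{equation}\label{it}
\frac{d}{dt}E_k^{j+1}+LJ_k^{j+1}\leq c_kE_k^{j+1}+\theta LJ_k^j+cR_k^j.
\end{equation}
Let $H=(E_2(0)+1)/(1-\theta)$. We claim that for small $T$ and all $j\geq0$
\begin{equation}\label{ind}
E_2^j(t)+L\int_0^tJ_2^j\,dt'\leq H,\qquad 0\leq t\leq T.
\end{equation}
For $j=0$ this holds by continuity. Suppose it holds for $j$. Then
\[
\|u_t^{(j)}-u_1\|_{L^\infty}\leq c\|u_t^{(j)}-u_1\|_{H^1}^{1/2}
\|u_t^{(j)}-u_1\|_{H^2}^{1/2}\leq c(HT)^{1/2}\leq1 .
\]
By \eqref{it}, \eqref{rem} and Gronwall's lemma, the left side of \eqref{ind} for
$j+1$ is at most $e^{c_2T}(H-1+cT\Phi(H))\leq H$. The smallness required of $T$
does not depend on $j$, so the claim is proved.

Let $k\geq3$ and suppose that the $E_{k-1}^j$ are uniformly bounded on $[0,T]$.
Then $R_k^j\leq c(1+E_k^j)$. For a large constant $\gamma$ set
\[
Y^j=\int_0^Te^{-\gamma t}\big((\gamma-c_k)E_k^j+LJ_k^j\big)dt .
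\]
By \eqref{it}, both $Y^{j+1}$ and $\sup e^{-\gamma t}E_k^{j+1}$ are at most
$c+\theta Y^j$. Thus the $E_k^j$ are uniformly bounded too.

The differences $w^j=u^{(j+1)}-u^{(j)}$ have zero data and satisfy
\[
\frac{d}{dt}E_0(w^{j+1})+L\|w_t^{j+1}\|_{L^2(\Gamma)}^2\leq
c_0E_0(w^{j+1})+\theta^2L\|w_t^j\|_{L^2(\Gamma)}^2 .
\]
Multiplying by $e^{-c_0t}$ and integrating, we see that they tend to zero
geometrically in the energy norm. With \eqref{ell} and the bounds above, it
follows that $u^{(j)}$ converges in $C^\infty([0,T]\times\overline\Omega)$ to a
solution.

Assume now that $T_*<\infty$ and that $E_2$ is bounded. Then $u_t$ is bounded.
After enlarging $M$ and redefining $L$ and $N$, inequality \eqref{it} holds with
$u^{(j)}=u^{(j+1)}=u$. By \eqref{rem} and induction, every $E_k$ is bounded. So
$u$ is smooth up to $t=T_*$, its data at $T_*$ are compatible, and it can be
continued. This is a contradiction.
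\end{proof}

We can now state the two main results.

\begin{theorem}\label{A}
Let $n=2$, $m\geq1$, and assume \eqref{g1} and \eqref{g2}. For arbitrary smooth
compatible data, problem \eqref{eq}--\eqref{ic} has a unique solution
$u\in C^\infty([0,\infty)\times\overline\Omega)$.
\end{theorem}

\begin{theorem}\label{B}
Let either
\[
\text{\rm(i)}\ \ n\geq3,\ m\geq3,\qquad\text{or}\qquad
\text{\rm(ii)}\ \ n\geq6,\ m\geq1 .
\]
There is a map $g$ satisfying \eqref{g1}--\eqref{g3}, with constant $a$, which has
the following property. If $\Gamma$ is flat near a point $x_0$, then for every
sufficiently small $T>0$ there are smooth compatible data whose strong solution
is smooth in the cone
\[
\mathcal C=\{(t,x):\ 0\leq t<T,\ x\in\overline\Omega,\ |x-x_0|\leq T-t\},
\]
but $u_t|_{\mathcal C}$ has no limit at $(T,x_0)$ and
\begin{equation}\label{rate}
\max_{x:\,(t,x)\in\mathcal C}|\nabla u_t(t,x)|\geq\frac{c}{T-t},
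\qquad0\leq t<T,
\end{equation}
with $c>0$. In case {\rm(i)}, in addition, $|\nabla u(t,x_0)|\to\infty$ as
$t\to T$.
\end{theorem}

\begin{remark}
Theorem \ref{A} applies to $g(v)=(1+|v|^2)^{(p-1)/2}v$ for every $p>0$, to
$g(v)=v+|v|^2v$ and, when $m=1$, to $\sinh v$ and $\arctan v$. It does not cover
feedbacks with $Dg(0)=0$.
\end{remark}

\begin{remark}
The data in Theorem \ref{B} are supported near $x_0$, so by scaling they can be
made arbitrarily small in $H^2\times H^1$. The feedback is specially constructed,
and in case {\rm(i)} we do not claim that it is a gradient. We do not know whether
singularities can form when $3\leq n\leq5$ and $m\le2$. In particular, the case
of a single equation in three dimensions remains open.
\end{remark}

\section{Global regularity in planar domains}

Let $u$ be the solution given by Theorem \ref{loc}, and put
\[
v=u_t,\qquad w=a(v)^{1/2}Zv,\qquad
D=\sum_{|\mu|=2}\int_\Gamma a(v)|Z^\mu v|^2d\sigma .
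\]

\begin{lemma}\label{apriori}
Assume \eqref{g1} and \eqref{g2}. If $T_*<\infty$, then $E_2$ is bounded on
$[0,T_*)$.
\end{lemma}

\begin{proof}
By \eqref{bc}, \eqref{g1} and \eqref{en},
\[
\frac{d}{dt}E_1+2\|w\|_{L^2(\Gamma)}^2\leq c_1E_1 .
\]
Hence the dissipation integral is finite, and
\begin{equation}\label{tail}
\delta(t_0)^2:=\int_{t_0}^{T_*}\|w\|_{L^2(\Gamma)}^2dt\to0
\quad\text{as }t_0\to T_*.
\end{equation}
For $|\mu|=2$, conditions \eqref{g1} and \eqref{g2} give
\[
Z^\mu g(v)\cdot Z^\mu v\geq a|Z^\mu v|^2-ca^{3/2}|Zv|^2|Z^\mu v|
\geq\tfrac12a|Z^\mu v|^2-c|w|^4 .
\]
Therefore
\begin{equation}\label{e2}
\frac{d}{dt}E_2+D\leq c_2E_2+c\|w\|_{L^4(\Gamma)}^4.
\end{equation}
The bound on $Da$ in \eqref{g2} also gives
\begin{equation}\label{zw}
\|Zw\|_{L^2(\Gamma)}^2\leq cD+c\|w\|_{L^4(\Gamma)}^4.
\end{equation}

Let $S=(t_0,t_1)\times\Gamma$, where $t_1<T_*$ and $\delta=\delta(t_0)\leq1$.
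Since $\Gamma$ is a finite union of closed curves, the fundamental theorem of
calculus in each variable yields
\begin{align*}
\int_{t_0}^{t_1}\max_\Gamma|w|^2\,dt&\leq
c\delta^2+c\delta\|Zw\|_{L^2(S)},\\
\int_\Gamma\max_{[t_0,t_1]}|w|^2\,d\sigma&\leq
\|w(t_0)\|_{L^2(\Gamma)}^2+2\delta\|Zw\|_{L^2(S)} .
\end{align*}
The product of the left sides dominates $\|w\|_{L^4(S)}^4$. Using \eqref{zw}, we
find
\[
\|w\|_{L^4(S)}^4\leq c\delta^2\Big(\int_{t_0}^{t_1}D\,dt+\|w\|_{L^4(S)}^4\Big)
+c\big(1+\|w(t_0)\|_{L^2(\Gamma)}^4\big),
\]
where $c$ is independent of $t_0$ and $t_1$. By \eqref{tail} we can fix $t_0$ so
that $\delta$ is as small as we wish. Then the $L^4$ norm on the right is
absorbed on the left. After integration of \eqref{e2}, the term containing $D$ is
absorbed as well, and we obtain
\[
E_2(t_1)\leq c(t_0)+c_2\int_{t_0}^{t_1}E_2\,dt,\qquad t_0\leq t_1<T_*.
\]
Gronwall's lemma finishes the proof.
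\end{proof}

Lemma \ref{apriori} and Theorem \ref{loc} show that $T_*=\infty$. This proves
Theorem \ref{A}.

\section{Construction of the feedback from a self-similar wave}

We first need a smooth version of Kirszbraun's extension theorem. That theorem
states that a Lipschitz map from a subset of $\R^m$ to $\R^m$ extends to $\R^m$
with the same Lipschitz constant.

\begin{lemma}\label{ext}
Let $K\subset\R^l$ be a closed ball and let $\alpha,\beta\in C^\infty(\R^l;\R^m)$
satisfy
\begin{equation}\label{con}
|\beta(y)-\beta(y')|^2-|\alpha(y)-\alpha(y')|^2\geq c|y-y'|^2,
\qquad\forall y,y'\in K,
\end{equation}
with $c>0$. Then there is $G\in C_0^\infty(\R^m;\R^m)$ such that $\sup|DG|<1$ and
$G\circ\beta=\alpha$ in a neighbourhood of $K$.
\end{lemma}

\begin{proof}
By \eqref{con}, $\beta$ is injective on $K$ and has injective differential there.
So it embeds an open neighbourhood $O$ of $K$. Also, for some $\theta<1$,
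\begin{equation}\label{con2}
|\alpha(y)-\alpha(y')|\leq\theta|\beta(y)-\beta(y')|,\qquad y,y'\in K.
\end{equation}
Let $\pi$ be the normal projection of a tubular neighbourhood onto $\beta(O)$, and
let $G_1=\alpha\circ\beta^{-1}\circ\pi$. Then $|DG_1|\leq\theta$ on $\beta(K)$.

Fix $\theta_1\in(\theta,1)$. The map $G_1$ is $\theta_1$-Lipschitz on some bounded
open neighbourhood $\mathcal N$ of $\beta(K)$. Otherwise there would be pairs of
points violating this bound and converging to some $p,p'\in\beta(K)$. The case
$p\neq p'$ contradicts \eqref{con2}, and the case $p=p'$ contradicts
$|DG_1(p)|\leq\theta$.

Extend $G_1|_{\mathcal N}$ to a $\theta_1$-Lipschitz map $G_2$ on $\R^m$. After
composing with the projection onto a large ball, we may assume that $G_2$ is
bounded. Let $G_2^\varepsilon$ be its mollification at scale $\varepsilon$, and let
$\chi\in C_0^\infty(\mathcal N;[0,1])$ equal $1$ near $\beta(K)$. The map
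$G_3=\chi G_1+(1-\chi)G_2^\varepsilon$ is smooth and bounded, and
$|DG_3|\leq\theta_1+c\varepsilon<1$ for small $\varepsilon$. It remains to
multiply $G_3$ by a cut-off function which equals $1$ on $\mathcal N$ and has a
sufficiently small gradient.
\end{proof}

Choose coordinates $x=(x',z)\in\R^{n-1}\times\R$ so that $x_0=0$ and $\Omega$
coincides with $\{z>0\}$ in the ball $|x|<2T$. Put
\[
\xi=T-t+z,\qquad\eta=T-t-z.
\]
Equation \eqref{eq} becomes
\begin{equation}\label{null}
4u_{\xi\eta}=\Delta_{x'}u.
\end{equation}
By a \emph{self-similar wave} we mean a solution $u(\xi,\eta,x')$ of \eqref{null}
which is smooth for $\xi>0$ and for which $u_\xi$ and $u_\eta$ are homogeneous of
degree zero. Its \emph{traces} are the functions $u_\xi(1,1,y)$ and
$u_\eta(1,1,y)$ of $y\in\R^{n-1}$.

\begin{lemma}\label{red}
Let $u$ be a self-similar wave with traces $u_\xi(1,1,y)=\alpha(P(y))$ and
$u_\eta(1,1,y)=\beta(P(y))$. Suppose that $\alpha$, $\beta$, $K$ are as in Lemma
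\ref{ext} and that $P$ is a smooth map taking the closed unit ball onto $K$. Then
there are a map $g$ satisfying \eqref{g1}--\eqref{g3} with constant $a$, and
smooth compatible data, such that the strong solution differs from $u$ in
$\mathcal C$ by an affine function. Its time derivative has no limit at $(T,0)$
and satisfies \eqref{rate}. The map $g$ does not depend on $\Omega$ or $T$.
\end{lemma}

\begin{proof}
Subtracting a linear function of $\xi$ and $\eta$, we may assume that both traces
vanish at $y=0$. This does not affect \eqref{con}. Let $G$ be given by Lemma
\ref{ext}. Then $G(0)=0$ and $\theta:=\sup|DG|<1$. The map
$\Lambda(p)=-p-G(p)$ is a diffeomorphism of $\R^m$. Define $g$ by
\[
g(\Lambda(p))=G(p)-p .
\]
Then $g$ is smooth, $g(0)=0$, and \eqref{g3} holds. Every vector has the form
$e=\omega+DG(p)\omega$, and
\[
Dg(\Lambda(p))e\cdot e=|\omega|^2-|DG(p)\omega|^2\geq
\frac{1-\theta}{1+\theta}|e|^2 .
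\]
So \eqref{g1} and \eqref{g2} hold with constant $a$.

On $z=0$, with $\alpha$ and $\beta$ evaluated at $P(x'/(T-t))$, we have
\begin{equation}\label{tr}
u_t=-(\alpha+\beta),\qquad\partial_\nu u=-u_z=\beta-\alpha .
\end{equation}
Since $\alpha=G\circ\beta$ near $K$, the wave $u$ satisfies \eqref{bc} for
$|x'|\leq(1+2\varepsilon)(T-t)$, with some $\varepsilon\in(0,\frac12)$.

Next we construct the data. Let $\chi(x)$ be smooth, equal to $1$ near
$\{|x|\leq T\}$ and compactly supported in $\{|x|<(1+\varepsilon)T\}$. For small
$|t|$ put $\tilde u=\chi u$. Define functions of $(t,x')$ by
\begin{gather*}
w_0=0,\qquad w_1=\big(g(\tilde u_t)-\tilde u_z\big)\big|_{z=0},\\
w_{k+2}=(\partial_t^2-\Delta_{x'})w_k+
\partial_z^k(\tilde u_{tt}-\Delta\tilde u)\big|_{z=0}.
\end{gather*}
They vanish for $x'$ outside a fixed compact subset of
$\{T<|x'|<(1+\varepsilon)T\}$. By Borel's lemma there is a smooth function $w$,
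supported in $\{|x'|>T,\ |x|<2T\}$, with $\partial_z^kw|_{z=0}=w_k$ for all $k$.
Extend $\tilde u+w$ by zero to the rest of $\Omega$. This function satisfies
\eqref{bc}, and it satisfies \eqref{eq} up to an error vanishing to infinite
order on $\Gamma$. Hence its Cauchy data at $t=0$ are smooth and compatible. They
agree with those of $u$ for $|x|\leq T$.

Let $\hat u$ be the strong solution with these data and let $d=\hat u-u$. The
energy inequality in $\mathcal C$ gives
\[
\frac{d}{dt}\int_{\Omega\cap\{|x|<T-t\}}\big(|d_t|^2+|\nabla d|^2\big)dx\leq
-2\int_{\Gamma\cap\{|x|<T-t\}}\big(g(\hat u_t)-g(u_t)\big)\cdot d_t\,dx'\leq0 .
\]
Thus $\hat u=u$ in $\mathcal C$. By \eqref{tr}, on the disc $z=0$, $|x'|\leq T-t$,
the velocity is $\Lambda(\beta(P(x'/(T-t))))$. This is a fixed nonconstant
function of $x'/(T-t)$, which proves the remaining assertions.
\end{proof}

\section{Blow-up for systems in dimension three}

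Let $\bar x=(x_1,x_2)$, $\rho=|\bar x|^2$ and $Q=\xi\eta-\rho$. For $h>0$ define a
function with values in $\R^2\times\R$ by
\begin{equation}\label{ex}
u=\left(\Big[\frac\eta\xi-\frac{\rho}{2\xi^2}+\frac{Q^2}{2\xi^4}+h\log\xi\Big]
\bar x,\ \ \frac{Q^2}{\sqrt2\,\xi^3}\right).
\end{equation}
A function $f(\xi,\eta,\rho)\bar x$ solves \eqref{null} if
$f_{\xi\eta}=\rho f_{\rho\rho}+2f_\rho$. This holds for
$\eta/\xi-\rho/(2\xi^2)$, for $Q^2\xi^{-4}$ and for $\log\xi$. A scalar function
$f(\xi,\eta,\rho)$ solves \eqref{null} if $f_{\xi\eta}=\rho f_{\rho\rho}+f_\rho$,
and this holds for $Q^2\xi^{-3}$. So \eqref{ex} is a self-similar wave. With
$y\in\R^2$ and $q=1-|y|^2$, its traces are
\begin{equation}\label{ab}
\alpha(y)=\Big((h-2q^2)y,\ \sqrt2\,\big(q-\tfrac32q^2\big)\Big),\qquad
\beta(y)=\big((1+q)y,\ \sqrt2\,q\big).
\end{equation}

\begin{lemma}\label{three}
For sufficiently small $h>0$, the maps \eqref{ab} satisfy \eqref{con} on the
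closed unit disc.
\end{lemma}

\begin{proof}
For fixed $|y|$ and $|y'|$, both sides of \eqref{con} are affine functions of
$y\cdot y'$. It is therefore enough to take $y=(r,0)$ and $y'=(r',0)$ with
$r,r'\in[-1,1]$. Put
\[
A=\tfrac14(r+r')^2,\qquad B=\tfrac14(r-r')^2,\qquad\tau=1-A-B,\qquad
F=\tau^2-4A\tau+4AB.
\]
With $q'=1-r'^2$ we have $\tau=\frac12(q+q')$ and $4AB=\frac14(q-q')^2$. Hence
\begin{equation}\label{dom}
0\leq\tau\leq1,\qquad0\leq A,B\leq1-\tau,\qquad4AB\leq\tau^2.
\end{equation}
The divided differences of $(1+q)r$, $q^2r$, $q$ and $q-\frac32q^2$ at the points
$r,r'$ are, respectively,
\[
1+\tau-2A,\qquad F,\qquad-(r+r'),\qquad-(r+r')(1-3\tau).
\]
So the left side of \eqref{con} equals $(r-r')^2(\Psi+4hF-h^2)$, where
\[
\Psi=(1+\tau-2A)^2+24A\tau(2-3\tau)-4F^2 .
\]
We show that $\Psi>0$ whenever $\tau<1$.

\emph{Case 1: $F\leq0$, $\tau\leq\frac14$.} Here $|F|\leq4A\tau$, so
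$4F^2\leq16A\tau$ and
\[
\Psi\geq(1+\tau-2A)^2+14A\tau .
\]
The right side vanishes only for $\tau=0$, $A=\frac12$. But $\tau=0$ forces
$|r|=|r'|=1$, and then $A\in\{0,1\}$.

\emph{Case 2: $F\leq0$, $\tau\geq\frac14$.} Since $\tau^2-4A\tau\le F\le 0$,
\[
\Psi\geq\Psi_1(A):=(1+\tau-2A)^2+24A\tau(2-3\tau)-4\tau^2(\tau-4A)^2 .
\]
The coefficient of $A^2$ is $4-64\tau^2\le0$, so it suffices to check the ends of
the interval $[0,1-\tau]$. We have $\Psi_1(0)=(1+\tau)^2-4\tau^4>0$. For
$s=1-\tau$,
\[
\Psi_1(s)=s^2+s(1-s)(12-68s+100s^2)>0,
\]
because $68^2<4800$.

\emph{Case 3: $F>0$, $\tau\leq\frac23$.} By \eqref{dom},
$F\leq2\tau(\tau-2A)$, so $A<\tau/2$. Using $B\le1-\tau$, we get
\[
F\leq\tau^2+4A(1-2\tau)\leq\max\{\tau^2,\,2\tau-3\tau^2\}\leq\tfrac49 .
\]
Thus $\Psi\geq1-\frac{64}{81}$.

\emph{Case 4: $F>0$, $\tau\geq\frac23$.} Again $F\leq\tau^2-4A(2\tau-1)$, so
\[
\Psi\geq\Psi_2(A):=(1+\tau-2A)^2+24A\tau(2-3\tau)-4\big(\tau^2-4A(2\tau-1)\big)^2.
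\]
This function is concave in $A$, and $\Psi_2(0)=\Psi_1(0)>0$. For
$s=3\tau-2\in[0,1)$,
\[
\Psi_2(1-\tau)=(1-s)\big[4s^3+(1-s)(1-\tfrac43s)\big].
\]
The bracket is clearly positive for $s\leq\frac34$. For $s>\frac34$ it exceeds
$\frac{27}{16}-\frac1{12}$.

If $\tau=1$, then $r=r'=0$, $F=1$ and $\Psi=0$. Consequently, on the part of the
square $[-1,1]^2$ where $F\geq\frac12$ we have $\Psi+4hF-h^2\geq2h-h^2$. On the
compact part where $F\leq\frac12$, the function $\Psi$ has a positive minimum.
So $\Psi+4hF-h^2$ has a positive lower bound if $h$ is small.
\end{proof}

For $n\geq3$ and $m\geq3$, we add $m-3$ zero components to \eqref{ex} and apply
Lemma \ref{red} with $P(y)=(y_1,y_2)$. At $x=0$, the $x_1$-derivative of the first
component of \eqref{ex} equals $\frac32+h\log(T-t)$. This proves Theorem \ref{B}
in case (i).

\section{Blow-up for a single equation in dimension six}

We use averages of the functionally invariant solutions of Smirnov and Sobolev
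\cite{SmS}. For $\xi>0$ and $\eta,\lambda\in\R$, let $\zeta_\pm$ be the complex
roots of
\[
\ell(\zeta)=\xi\zeta^2+2\lambda\zeta+\eta .
\]
Given a real polynomial $p$, put $f(\zeta)=\zeta p(-\zeta^2)$ and
\[
\phi(\xi,\eta,\lambda)=\sum_\pm\int_0^{\zeta_\pm}\ell(\zeta)f(\zeta)\,d\zeta .
\]
Symmetric polynomials in $\zeta_\pm$ are polynomials in $\lambda/\xi$ and
$\eta/\xi$. So $\phi$ is real, smooth for $\xi>0$ and homogeneous of degree one.
Since $\ell(\zeta_\pm)=0$,
\begin{equation}\label{der}
\phi_\eta=\sum_\pm\int_0^{\zeta_\pm}f\,d\zeta,\quad
\phi_\lambda=\sum_\pm\int_0^{\zeta_\pm}2\zeta f\,d\zeta,\quad
\phi_\xi=\sum_\pm\int_0^{\zeta_\pm}\zeta^2f\,d\zeta .
\end{equation}
A simple root satisfies $\partial_\xi\zeta=-\zeta^2/\ell'(\zeta)$ and
$\partial_\lambda\zeta=-2\zeta/\ell'(\zeta)$. Hence
$4\phi_{\xi\eta}=\phi_{\lambda\lambda}$ where the roots are simple, and by
continuity everywhere. Therefore, with $\bar x=(x_1,\dots,x_5)$,
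\begin{equation}\label{ex6}
u=\int_{S^4}\phi(\xi,\eta,\omega\cdot\bar x)\,d\omega
\end{equation}
is a self-similar wave. Its traces are radial polynomials on $\R^5$. We write
them as $\alpha(\rho)$ and $\beta(\rho)$, where $\rho=y_1^2+\dots+y_5^2$.

\begin{lemma}\label{six}
There is a real polynomial $p$ for which $\alpha$ and $\beta$ satisfy \eqref{con}
on $K=[0,1]$.
\end{lemma}

\begin{proof}
Put $V=-(\alpha+\beta)$ and $W=\alpha-\beta$. The left side of \eqref{con} is the
product of the increments of $V$ and $W$. So it suffices to make $dV/d\rho$ and
$dW/d\rho$ bounded below by positive constants on $(0,1]$.

Let $\xi=\eta=1$ and $\lambda=\sin\varphi$, $|\varphi|<\frac\pi2$. Then
$\zeta_+=ie^{i\varphi}=\overline{\zeta_-}$ and
$\partial_\lambda\zeta_+=i\zeta_+/\cos\varphi$. Set
\[
C(\varphi)=e^{3i\varphi}p(e^{2i\varphi}).
\]
From \eqref{der} we obtain
\[
-\partial_\lambda(\phi_\xi+\phi_\eta)=4\tan\varphi\,\re C,\qquad
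\partial_\lambda(\phi_\xi-\phi_\eta)=-4\im C .
\]
On $S^4$ the coordinate $\omega_1$ has density proportional to $1-\omega_1^2$.
Hence, for $\rho=\sin^2\psi$, $0<\psi\leq\frac\pi2$,
\begin{equation}\label{vw}
\frac{dV}{d\rho}=c_0\mathcal M[\re C](\psi),\qquad
\frac{dW}{d\rho}=c_0\mathcal M[-\cot\varphi\,\im C](\psi),
\end{equation}
where $c_0>0$ and
\[
\mathcal M[H](\psi)=\frac1{\sin^5\psi}\int_0^\psi(\cos^2\varphi-\cos^2\psi)
\sin^2\varphi\,H(\varphi)\,d\varphi .
\]
The function $\mathcal M[1]$ lies between two positive constants, and
$\im C(0)=0$. So the right sides of \eqref{vw} depend continuously, uniformly in
$\psi$, on $p$ in the $C^1$ norm on the unit circle. It is therefore enough to
prove the lower bounds for
\[
p(\zeta)=\big(1+(1-\varepsilon)\zeta\big)^{-k},\qquad k=3+\delta,
\]
with suitable $\delta\in(0,\frac15]$ and small $\varepsilon>0$, and then to pass
to a Taylor polynomial. For this $p$,
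\begin{equation}\label{C}
C(\varphi)=(2\cos\varphi)^{-k}e^{-i\delta\varphi}
\Big(1-\frac{\varepsilon e^{i\varphi}}{2\cos\varphi}\Big)^{-k}
\qquad\text{if }\cos\varphi\geq10\varepsilon .
\end{equation}
The last factor has modulus at least $0.85$ and argument at most $0.17$ in
absolute value, while $\delta\varphi\le 0.32$. Thus
\begin{equation}\label{low}
\re C\geq\tfrac12(2\cos\varphi)^{-k}\qquad\text{if }\cos\varphi\geq10\varepsilon .
\end{equation}
Also $|1+(1-\varepsilon)e^{2i\varphi}|^2=
\varepsilon^2+4(1-\varepsilon)\cos^2\varphi$, so that for all
$\varphi\in[0,\frac\pi2)$
\begin{equation}\label{up}
|C|\leq\min\{\varepsilon^{-k},(\cos\varphi)^{-k}\}.
\end{equation}

Consider $V$ first. If $\cos\psi\geq10\varepsilon$, the lower bound follows from
\eqref{low}. Let $\cos\psi<10\varepsilon$. We split the integral in
$\mathcal M[\re C]$ into three parts. By \eqref{up}, the part where
$\cos\varphi<10\varepsilon$ is at most $c_1\varepsilon^{-\delta}$ in absolute
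value. By \eqref{low}, the part where $20\varepsilon\leq\cos\varphi\leq\frac12$ is
at least
\[
c_2\int_{20\varepsilon}^{1/2}s^{-1-\delta}ds\geq
\frac{c_2}{\delta}\Big(\frac12\varepsilon^{-\delta}-2\Big).
\]
The remaining part is nonnegative. Here $c_1$ and $c_2$ are positive absolute
constants. Fix $\delta<c_2/(2c_1)$. Then $\inf\mathcal M[\re C]>0$ for all
sufficiently small $\varepsilon$.

Now consider $W$, with $\delta$ fixed and $\varepsilon\to0$. By \eqref{C},
\[
-\cot\varphi\,\im C\to H_0(\varphi):=\cot\varphi\,\sin(\delta\varphi)\,
(2\cos\varphi)^{-k},
\]
uniformly on $(0,\varphi_0]$ for each $\varphi_0<\frac\pi2$. By \eqref{up}, for
$\varphi\geq\frac\pi4$ the integrand of $\mathcal M[-\cot\varphi\,\im C]$ is
bounded by the integrable function $(\cos\varphi)^{-\delta}$, independently of
$\varepsilon$ and $\psi$. Hence $\mathcal M[-\cot\varphi\,\im C]$ converges to
$\mathcal M[H_0]$ uniformly in $\psi$. Since $H_0$ has a positive lower bound on
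$(0,\frac\pi2)$, the second expression in \eqref{vw} also has one for small
$\varepsilon$.
\end{proof}

For $n\geq6$ and $m\geq1$, we add $m-1$ zero components to \eqref{ex6} and apply
Lemma \ref{red} with $P(y)=y_1^2+\dots+y_5^2$. This gives case (ii) and completes
the proof of Theorem \ref{B}.

\end{document}
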